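\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\ts}{\widetilde\sigma}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\BMO}{\operatorname{BMO}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{propo}[teo]{Proposition}
\newtheorem{ques}[teo]{Question}
{\theoremstyle{remark} \newtheorem{remark}[teo]{Remark}}
\numberwithin{equation}{section}

\title[Shell interactions: on the optimality of the ball]
{Shell interactions for Dirac operators:\\ on the optimality of the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
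The range of couplings $\lambda$ for which $H+V_\lambda$ has a prescribed eigenvalue in $(-m,m)$ is studied, where $H$ is the free Dirac operator of mass $m$ in $\R^3$ and $V_\lambda$ is an electrostatic shell potential on the boundary of a bounded $\CC^2$ domain.

Among all domains with a given volume, or with a given boundary area, the ball is shown to be the only one for which this range is narrowest. This holds at every energy in the gap, as long as the mass times the radius of the ball is below a universal constant. A stability estimate is given, and the restriction on the mass is shown to be necessary.

In addition, the capacity inequality of Arrizabalaga, Mas and Vega is proved for all masses.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this article is how the shape of a closed surface determines the strengths at which an electrostatic shell potential produces bound states. Given $m>0$, let $H=-i\alpha\cdot\nabla+m\beta$ be the free Dirac operator in $\R^3$, with
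\[
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},
\]
where $\ts=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. By a \emph{domain} we mean a bounded connected open set $\Omega\subset\R^3$ whose boundary $\Sigma$ is of class $\CC^2$. We write $\sigma$ for the surface measure and $N$ for the outer unit normal. The electrostatic shell potential of strength $\lambda\in\R$ is
\[
V_\lambda(\varphi)=\frac\lambda2(\varphi_++\varphi_-)\,\sigma,
\]
where $\varphi_\pm$ are the inner and outer boundary values of $\varphi$.

The coupling $H+V_\lambda$ was constructed by Arrizabalaga, Mas and Vega in \cite{AMV1}. In \cite[Theorem 3.3]{AMV2} they proved that $a\in(-m,m)$ can be an eigenvalue only if
\begin{equation}\label{range}
4/\lambda_\Omega(a)\le|\lambda|\le\lambda_\Omega(a),\qquad\text{where }\lambda_\Omega(a):=4\|C^a_\sigma\|
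\end{equation}
and $C_\sigma^a$ is the Cauchy operator of $H-a$ on $\Sigma$. It is then natural to ask which domain makes $\lambda_\Omega(a)$ smallest. The best answer that we know of is due to the same authors \cite[Theorem 1.1]{AMV3}. It says that, for smooth domains,
\begin{equation}\label{cap}
\sup_{|a|<m}\lambda_\Omega(a)\ge4\Big(m\rho+\sqrt{m^2\rho^2+1/4}\Big),\qquad
\rho=\frac{\Area(\Sigma)}{\Capa(\Omega)},
\end{equation}
with equality only for balls, \emph{provided that $m\rho>1/(4\sqrt2)$}. This does not treat individual energies, and it compares domains with the same ratio of area to capacity. The normalizations by volume and by area are set aside in \cite[Section 5]{AMV3}. For other developments on the point spectrum, see \cite{BEHL} and, in the case of the sphere, \cite{MP}.

The nonrelativistic theory also speaks against those two normalizations. For Schr\"odinger operators with a $\delta$-interaction on a planar loop of given length, the circle is optimal \cite{EHL}. In $\R^3$, however, Exner and Fraas \cite{EF} showed that the sphere of given area, although optimal under small radial deformations, is beaten by elongated surfaces.

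Our main result, Theorem \ref{main}, shows that the Dirac operator behaves differently. There is a universal $\epsilon_0>0$ such that, if the ball $B_r$ has \emph{the same volume or the same boundary area} as $\Omega$ and $mr\le\epsilon_0$, then
\begin{equation}\label{iso}
\lambda_\Omega(a)\ge\lambda_{B_r}(a)\qquad\text{for all }a\in[-m,m],
\end{equation}
and equality for a single $a$ forces $\Omega$ to be a ball. Nothing is assumed about convexity, topology, curvature bounds or closeness to a ball. Theorem \ref{stable} gives a quantitative version. Corollary \ref{masses} shows that, at $a=\pm m$, the ball is optimal exactly up to a finite critical value of $mr$. The constant $\epsilon_0$ comes from a compactness argument and is not explicit.

In Section \ref{s coup} we express $\lambda_\Omega(a)$ through the norm of a compact operator $P^a+A_\kappa$. It follows that both ends of \eqref{range} are attained, and that \eqref{cap} holds without the constraint on $m\rho$ (Theorem \ref{t cap}). The operator $P^a$ is made of single layer potentials, as in the nonrelativistic problem, while $A_\kappa$ is an anticommutator of Kerzman--Stein type \cite{KS} which vanishes on spheres. For small mass, a domain can compete with the ball only if $A_\kappa$ is small. In Section \ref{s round} we prove that such a domain is close to a ball, and that the distance is controlled \emph{linearly} by the action of the anticommutator on constant spinors (Proposition \ref{linear}). In Section \ref{s ball} we show that the resulting gain exceeds the possible loss in $P^a$.

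Some of the ideas in Section \ref{s round} have well-known precedents. That the anticommutator vanishes only for spheres and planes is a theorem of Hofmann, Marmolejo-Olea, Mitrea, P\'erez-Esteva and Taylor \cite{HMMPT}; we need a version for weak limits of surfaces. The link between its smallness and the mean oscillation of $N$ goes back to Semmes \cite{Semmes}, see also \cite{HMT}. That bounded Riesz transforms force an upper density bound is due to David \cite{David}. The expansions around the sphere are in the spirit of \cite{Fuglede} and \cite{EF}, although our surfaces need not be graphs.

\section{Preliminaries}\label{s prel}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\sigma)$, and also $\|\cdot\|$ for operator norms. Operators on $L^2(\sigma)^2$ act on $2\times2$ matrix-valued functions column by column. The letter $e$ denotes a constant unit vector of $\C^2$, and balls are open. We often use that
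\[
(\ts\cdot x)(\ts\cdot y)=x\cdot y+i\,\ts\cdot(x\times y)\qquad\text{for }x,y\in\R^3.
\]

For $a\in[-m,m]$ put $\kappa=\sqrt{m^2-a^2}$, $G_\kappa(x)=e^{-\kappa|x|}/(4\pi|x|)$ and $\nu=\ts\cdot N$. On $\Sigma$, define
\begin{gather*}
K_\kappa f(x)=\int G_\kappa(x-y)f(y)\,d\sigma(y),\qquad
R_\kappa f(x)=-\,\mathrm{p.v.}\!\int\nabla G_\kappa(x-y)f(y)\,d\sigma(y),\\
W_\kappa=i\,\ts\cdot R_\kappa,\qquad A_\kappa=\nu W_\kappa+W_\kappa\nu,\qquad
C^a_\sigma=\begin{pmatrix}(a+m)K_\kappa&W_\kappa\\W_\kappa&(a-m)K_\kappa\end{pmatrix}.
\end{gather*}
The subscript is dropped when $\kappa=0$, and we set $J=2iW\nu$. Observe that $J-J^*=2iA$ and that $\|R_\kappa f\|=\|W_\kappa(fe)\|$ for real-valued $f$. Formula \eqref{range} defines $\lambda_\Omega(a)$ for all $a\in[-m,m]$. This number does not change under $(\Omega,m,a)\mapsto(t\Omega,m/t,a/t)$.

\begin{lema}\label{known}
The following hold:
\begin{itemize}
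\item[$(i)$] $C^a_\sigma$ is bounded and self-adjoint, and $(C^a_\sigma(\alpha\cdot N))^2=-1/4$. The operators $K_\kappa\ge0$ and $A_\kappa$ are compact and self-adjoint.
\item[$(ii)$] For $\lambda\ne0$, a number $a\in(-m,m)$ is an eigenvalue of $H+V_\lambda$ if and only if $-1/\lambda$ is an eigenvalue of $C^a_\sigma$.
\item[$(iii)$] $J^2=1$ and $JK=KJ^*$.
\item[$(iv)$] $a\mapsto C^a_\sigma$ is norm continuous and nondecreasing on $[-m,m]$.
\end{itemize}
\end{lema}

\begin{proof}
For $(i)$--$(iii)$ see \cite[Lemmata 2.2, 4.1 and 4.2, Theorem 3.3, Remark 3.5]{AMV2}. The monotonicity in $(iv)$ comes from \cite[Section 3]{AMV3}. It holds for $\CC^2$ boundaries because, for $-m<a<b<m$, the kernel of $C^b_\sigma-C^a_\sigma$ is $O(1/|x|)$ and its Fourier transform is the symbol of $(b-a)(H-a)^{-1}(H-b)^{-1}$, which is positive. On bounded sets this kernel is $o(1)/|x|$ as $b-a\to0$, uniformly in $a,b\in[-m,m]$, and continuity follows.
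\end{proof}

We also use the classical Cauchy theory of $\ts\cdot\nabla$, see for instance \cite{HMMPT}. If $F$ is H\"older continuous on $\Sigma$, then $\int\ts\cdot\nabla G(x-y)\nu(y)F(y)\,d\sigma(y)$ is annihilated by $\ts\cdot\nabla$ off $\Sigma$ and vanishes at infinity. It extends continuously to $\Sigma$ from inside and from outside, with values $(JF\pm F)/2$. This integral reproduces the solutions in $\Omega$ and, with a minus sign, the decaying solutions outside. Thus $JF=F$ characterizes the boundary values of the former, and $JF=-F$ those of the latter.

Let $U=G*\sigma$, and let $Y=N/2-R1$ be the inner boundary value of $\nabla U$.

\begin{lema}\label{ident}
The following hold:
\begin{itemize}
\item[$(i)$] $\|Ae\|=\|Y\|$.
\item[$(ii)$] If $0\in\Omega$ and $v=N-x/|x|^3$, then $(1+J)(\ts\cdot v)=2\,\ts\cdot Y$.
\item[$(iii)$] $\iint G(x-y)\,d\sigma d\sigma=3\Vol(\Omega)+2\int(N-x)\cdot Y\,d\sigma$.
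\item[$(iv)$] $\operatorname{div}(G*N\sigma)=\chi_\Omega$, and $\iint G(x-y)N(x)\cdot N(y)\,d\sigma d\sigma=\Vol(\Omega)$.
\end{itemize}
\end{lema}

\begin{proof}
We have $We=i(\nu/2-\ts\cdot Y)e$, and $Je=e$ gives $W\nu e=-ie/2$. Hence $Ae=-i\nu(\ts\cdot Y)e$, which yields $(i)$. The first formula also says that $(1+J)(\nu)=2\,\ts\cdot Y$. Since $\ts\cdot x/|x|^3$ is a decaying exterior solution, $(ii)$ follows.

The kernel of $R$ is odd, so $\int x\cdot R1\,d\sigma=\frac12\iint G\,d\sigma d\sigma$. Together with $\int x\cdot N\,d\sigma=3\Vol(\Omega)$ and $\int N\cdot Y\,d\sigma=0$, this gives $(iii)$. Finally, $(iv)$ follows from $N\sigma=-\nabla\chi_\Omega$ and the divergence theorem.
\end{proof}

We will need two standard estimates on spaces of homogeneous type. Assume that $\|R\|\le C_0$, and that $t^2/C_0\le\sigma(B(x,t))\le C_0t^2$ for $x\in\Sigma$ and $0<t\le\diam\Sigma$. Then, with $C$ depending only on $C_0$,
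\begin{gather}
\|[R,b]\|\le C\|b\|_{\BMO(\sigma)},\label{crw}\\
\|b\|^2_{L^4(\sigma)}\le C\|b\|_{\BMO(\sigma)}\|b\|\qquad\text{if }\textstyle\int b\,d\sigma=0.\label{fs}
\end{gather}
The first is the commutator theorem of Coifman, Rochberg and Weiss \cite{CRW}; see \cite{BC,PS} for this setting. The second follows from the Fefferman--Stein inequality $\|b\|_{L^4}\le C\|b^\#\|_{L^4}$ for the sharp maximal function (see \cite{PS}), because $\|b^\#\|_{L^4}^2\le\|b^\#\|_{L^\infty}\|b^\#\|_{L^2}$.

\section{On the admissible couplings}\label{s coup}

On $L^2(\sigma)^2$, set
\[
P^a=(m+a)K_\kappa-(m-a)\nu K_\kappa\nu,\qquad s_\Omega(a)=\|P^a+A_\kappa\|.
\]
Symmetrizing in $x$ and $y$, we find
\begin{equation}\label{energy}
\begin{gathered}
\EE(\Omega):=\langle P^ae,e\rangle=\iint G_\kappa(x-y)\,q(x,y)\,d\sigma d\sigma,\\
q(x,y)=m+a-(m-a)N(x)\cdot N(y).
\end{gathered}
\end{equation}
Note that $0\le q\le2m$ when $a\ge0$. The first part of the next proposition extends to all surfaces the eigenvalue equation found for the sphere in \cite[Lemma 4.6]{AMV2}.

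\begin{propo}\label{reduction}
Let $a\in[-m,m]$ and $s=s_\Omega(a)$.
\begin{itemize}
\item[$(i)$] If $|a|<m$ and $\lambda\ne0$, then $a$ is an eigenvalue of $H+V_\lambda$ if and only if $\lambda/4-1/\lambda$ is an eigenvalue of $P^a+A_\kappa$.
\item[$(ii)$] $s=\|P^a-A_\kappa\|=s_\Omega(-a)$. In particular, $\|P^a\|\le s$ and $\|A_\kappa\|\le s$.
\item[$(iii)$] $\lambda_\Omega(a)=2\big(s+\sqrt{1+s^2}\big)>2$. If $|a|<m$, both ends of \eqref{range} are attained by couplings for which $a$ is an eigenvalue.
\end{itemize}
\end{propo}

\begin{proof}
Write $C=C^a_\sigma$ and $\Gamma=\alpha\cdot N$. By Lemma \ref{known}$(i)$, $\Gamma C\Gamma=-(4C)^{-1}$. Hence the spectrum and the point spectrum of $C$ are invariant under $c\mapsto-1/(4c)$, and
\[
Q:=C-(4C)^{-1}=C+\Gamma C\Gamma
\]
commutes with $\Gamma$. The eigenspaces of $\Gamma$ consist of the vectors $g=(f,\pm\nu f)/\sqrt2$, and for these $\langle Qg,g\rangle=2\langle Cg,g\rangle=\langle(P^a\pm A_\kappa)f,f\rangle$. So $Q$ is unitarily equivalent to $(P^a+A_\kappa)\oplus(P^a-A_\kappa)$.

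The antiunitary map $f\mapsto\sigma_2\overline f$ commutes with $K_\kappa$ and $W_\kappa$ and anticommutes with $\nu$. It therefore intertwines the two summands. Now $(i)$ follows from Lemma \ref{known}$(ii)$ and
\[
Q-(\lambda/4-1/\lambda)=C^{-1}(C+1/\lambda)(C-\lambda/4).
\]
Since $P^{-a}+A_\kappa=-\nu(P^a-A_\kappa)\nu$, we also get $(ii)$.

By the symmetry of the spectrum of $C$, $s=\|Q\|=\|C\|-1/(4\|C\|)$, which is the formula in $(iii)$. For $a\geq0$ we have $\EE(\Omega)>0$, so $s>0$ for all $a$ by $(ii)$. By compactness, one of $\pm s$ is an eigenvalue of $P^a+A_\kappa$. The two roots of $\lambda/4-1/\lambda=\pm s$ have moduli $\lambda_\Omega(a)$ and $4/\lambda_\Omega(a)$.
\end{proof}

\subsection{The capacity inequality for all masses}
As in \cite{AMV3}, $1/\Capa(\Omega)$ is the least energy, for the kernel $G$, of a probability measure on $\overline\Omega$. Thus $\Capa(B_r)=4\pi r$.

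\begin{lema}\label{rigid}
If $\|2mK+A\|=2m\|K\|$ for some $m>0$, then $\Omega$ is a ball.
\end{lema}

\begin{proof}
The kernel of $K$ is positive. Hence, on scalar functions, $\|K\|$ is a simple eigenvalue with a positive eigenfunction $f$, which is H\"older continuous. The two operators $2m(\|K\|-K)\pm A$ are nonnegative by Proposition \ref{reduction}$(ii)$, and their sum annihilates $fe$. So each of them does, and $A(fe)=0$ for every $e$. By Lemma \ref{known}$(iii)$,
\[
KJ(fe)=KJ^*(fe)=JK(fe)=\|K\|J(fe).
\]
Thus the involution $J$ preserves $f\C^2$, and $J(fe)=\pm fe$ for some $e$.

Consequently, $fe$ is the boundary value of a solution of $\ts\cdot\nabla F=0$, either in $\Omega$ or, with decay at infinity, in $\R^3\setminus\overline\Omega$. By uniqueness for the Dirichlet problem, $F=he$ with $h$ real and harmonic. Then $|\nabla h|=|\ts\cdot\nabla F|=0$. In the exterior case $f$ would vanish on a component of $\Sigma$. So we are in the interior case, and $f$ is constant.

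It follows that $U$ is constant on $\Sigma$, and hence on each bounded component of $\R^3\setminus\Sigma$. The normal derivative of $U$ jumps by $1$ across $\Sigma$. Therefore $\R^3\setminus\overline\Omega$ is connected and $|\nabla U|=1$ on the outer side of $\Sigma$. A $\CC^{1,\gamma}$ boundary on which a harmonic function, $\CC^{1,\gamma}$ up to that boundary, has constant value and constant nonzero normal derivative is analytic; see \cite{KN} and \cite[Section 8]{AC}. As in \cite{AMV3}, we conclude by Reichel's theorem \cite{Reichel}: a $\CC^{2,\gamma}$ domain with connected exterior whose equilibrium potential has constant normal derivative is a ball.
\end{proof}

\begin{teo}\label{t cap}
Let $\Omega$ be any domain, $m>0$ and $\rho=\Area(\Sigma)/\Capa(\Omega)$. The supremum and the infimum of the values $|\lambda|$ for which $H+V_\lambda$ has an eigenvalue in $(-m,m)$ are $\lambda_\Omega(m)$ and $4/\lambda_\Omega(m)$. Moreover,
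\[
\lambda_\Omega(m)\ge4\Big(m\|K\|+\sqrt{m^2\|K\|^2+1/4}\Big)\ge4\Big(m\rho+\sqrt{m^2\rho^2+1/4}\Big).
\]
For a ball both inequalities are equalities. For any other domain the first one is strict.
\end{teo}

\begin{proof}
By Lemma \ref{known}$(iv)$ and $\|C_\sigma^{-m}\|=\|C_\sigma^m\|$, we have $\sup_{|a|<m}\lambda_\Omega(a)=\lambda_\Omega(m)$. The first claim now follows from Proposition \ref{reduction}$(iii)$. Next, $s_\Omega(m)\ge\|P^m\|=2m\|K\|$, and this is strict unless $\Omega$ is a ball, by Lemma \ref{rigid}. As in \cite{EF,AMV3}, testing with constants gives $\|K\|\ge\langle K1,1\rangle/\Area(\Sigma)\ge\rho$. Finally,
\begin{equation}\label{sph}
(\ts\cdot x)(\ts\cdot(x-y))+(\ts\cdot(x-y))(\ts\cdot y)=|x|^2-|y|^2
\end{equation}
shows that $A_\kappa=0$ on spheres, and on $\partial B_r$ we have $\|K\|=r=\rho$.
\end{proof}

\section{On almost round surfaces}\label{s round}

Given a domain $\Omega$, let $\Sigma'$ be the outer component of $\Sigma$, and let $\Omega'\supset\Omega$ be the domain that it encloses. The operators $W_\kappa$, $A_\kappa$ and $P^a$ of $\Omega'$ are the compressions of those of $\Omega$ to functions supported on $\Sigma'$. In particular,
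\begin{equation}\label{fill}
s_{\Omega'}(a)\le s_\Omega(a).
\end{equation}

We call a sequence of domains $\Omega_k$ \emph{almost round} if there are $\kappa_k\geq0$ such that, for the operators on $\Sigma_k=\partial\Omega_k$,
\[
\kappa_k\to0,\qquad\sup_k\|W_{\kappa_k}\|<\infty,\qquad\|A_{\kappa_k}\|\to0.
\]
This property is preserved by translations, by dilations with ratios at least $1$, and by replacing $\Omega_k$ with $\Omega_k'$. From now on $\sigma_k$ denotes the surface measure of $\Sigma_k$, and measures converge weakly against $\CC_c(\R^3)$.

\begin{lema}\label{upper}
For every domain, $\sigma(B(z,t))\le C\|W_\kappa\|t^2$ whenever $z\in\R^3$ and $\kappa t\le1$, with $C$ universal.
\end{lema}

\begin{proof}
Let $D=B(z,t)$. Since the kernel of $R_\kappa$ is odd,
\begin{align*}
t\|W_\kappa\|\sigma(D)&\ge\int_D(x-z)\cdot R_\kappa\chi_D\,d\sigma\\
&=\frac12\iint_{D\times D}(1+\kappa|x-y|)G_\kappa(x-y)\,d\sigma d\sigma\ge\frac{\sigma(D)^2}{Ct}.\qedhere
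\end{align*}
\end{proof}

\begin{lema}\label{limit}
An almost round sequence has a subsequence along which $\sigma_k\rightharpoonup\sigma_\infty$ and $\chi_{\Omega_k}\to\chi_E$ in $L^1_{loc}$. If $\sigma_\infty\ne0$, then $E$ is a ball, the exterior of a ball or a half-space, and $\sigma_\infty$ is the surface measure of $\partial E$. In that case the normal of $E$ extends to an affine map $N_\infty$, constant for a half-space, and $\int_D|N_k-N_\infty|^2d\sigma_k\to0$ for every ball $D$.
\end{lema}

\begin{proof}
Lemma \ref{upper} and compactness in $BV$ provide the subsequence. We may also assume that $N_k\sigma_k\rightharpoonup N_\infty\sigma_\infty=-\nabla\chi_E$, where $|N_\infty|\le1$. Since $\sigma_\infty(B(z,t))\le Ct^2$, lines have $\sigma_\infty$-measure zero.

Test $A_{\kappa_k}\nu=\nu W_{\kappa_k}\nu+W_{\kappa_k}$ on two continuous functions with disjoint compact supports. The kernel is affine in each of $N_k(x)$ and $N_k(y)$, so we can pass to the limit. For $\sigma_\infty\otimes\sigma_\infty$-almost every $(x,y)$ we obtain
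\[
(\ts\cdot N_\infty(x))\,(\ts\cdot(x-y))\,(\ts\cdot N_\infty(y))=-\ts\cdot(x-y).
\]
Taking norms shows that $|N_\infty|=1$ almost everywhere, so $\sigma_\infty=|\nabla\chi_E|$. Multiplying on the right by $\ts\cdot N_\infty(y)$ and separating the scalar and vector parts, we get
\begin{equation}\label{reflect}
(N_\infty(x)+N_\infty(y))\cdot(x-y)=0,\qquad(N_\infty(x)-N_\infty(y))\times(x-y)=0.
\end{equation}

Thus $N_\infty(x)-N_\infty(y)=h(x,y)(x-y)$ with $h$ scalar and symmetric. Almost every triple $x,y,z$ is not collinear. Adding the three corresponding identities gives $h(x,y)=h(y,z)=h(z,x)$. So $h$ is constant, and $N_\infty(x)=hx+b$ almost everywhere.

If $h\ne0$, then $\sigma_\infty$ is carried by the sphere $|hx+b|=1$. If $h=0$, it is carried by a plane, by the first identity in \eqref{reflect}. In both cases $\chi_E$ is constant on either side of this surface, and the two constants differ because $\sigma_\infty\ne0$. This identifies $E$ and $\sigma_\infty$. The last claim follows by expanding the square against a cutoff function.
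\end{proof}

The next lemma excludes thin tentacles.

\begin{lema}\label{lower}
Let $\Omega_k$ be almost round, with $\Sigma_k$ connected. For large $k$, we have $\sigma_k(B(x,t))>t^2$ for all $x\in\Sigma_k$ and $0<t\le\min\{1,\frac12\diam\Sigma_k\}$.
\end{lema}

\begin{proof}
Suppose that this fails along a subsequence. For fixed $k$ the inequality holds for small $t$, uniformly in $x$, and its left side is lower semicontinuous in $(x,t)$. So there is a least radius $t_k$ at which it fails, say at $x_k$. Translate and dilate so that $x_k=0$ and $t_k=1$. The new sequence is almost round, $\diam\Sigma_k\ge2$, and
\[
\sigma_k(B(0,1))\le1,\qquad\sigma_k(B(x,t))>t^2\quad\text{for }x\in\Sigma_k,\ 0<t<1.
\]
Take a limit as in Lemma \ref{limit}. By the second inequality, every limit of points of $\Sigma_k$ lies in the support of $\sigma_\infty$. By connectedness, $\Sigma_k$ meets $\partial B(0,1)$. Hence $\sigma_\infty$ is the surface measure of a sphere or plane which passes through $0$ and meets $\partial B(0,1)$. Any such surface has area exactly $\pi$ in $B(0,1)$. This contradicts $\sigma_\infty(B(0,1))\le\liminf_k\sigma_k(B(0,1))\le1$.
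\end{proof}

\begin{lema}\label{converge}
Let $\Omega_k$ be almost round, with $\Vol(\Omega_k)\le4\pi/3$ and $\Area(\Sigma_k)\ge4\pi$, and assume that $\int_{\Sigma_k'}x\,d\sigma_k=0$. Along a subsequence, the following hold:
\begin{itemize}
\item[$(i)$] $\sigma_k$ converges to the surface measure of $S^2$, and both $\Area(\Sigma_k)$ and $\Area(\Sigma_k')$ tend to $4\pi$.
\item[$(ii)$] $\max_{\Sigma_k'}\big||x|-1\big|\to0$ and $B(0,1/2)\subset\Omega_k'\subset B(0,2)$.
\item[$(iii)$] If the $\Sigma_k$ are connected, then $t^2/C\le\sigma_k(B(x,t))\le Ct^2$ for $x\in\Sigma_k$ and $0<t\le4$, and the norms of $N_k-x$ in $L^2(\sigma_k)$ and in $\BMO(\sigma_k)$ tend to $0$.
\end{itemize}
\end{lema}

\begin{proof}
By Lemma \ref{upper}, $\diam\Sigma_k'=\diam\Sigma_k$ is bounded below. Translate for the moment so that $0\in\Sigma_k'$, and apply Lemma \ref{limit}. By Lemma \ref{lower} for $\Omega_k'$, every limit of points of $\Sigma_k'$ lies in the support of $\sigma_\infty$. In particular $\sigma_\infty\ne0$. Since $\Vol(E)\le4\pi/3$, the set $E$ is a ball of radius at most $1$.

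Given $d>0$, for large $k$ no point of $\Sigma_k'$ is at distance exactly $d$ from $\partial E$. Being connected, $\Sigma_k'$ then lies within distance $d$ of $\partial E$. So the $\Omega_k$ stay in a bounded set, and their volumes and boundary areas converge to those of $E$. As $\Area(\Sigma_k)\ge4\pi$, the radius of $E$ is $1$. The isoperimetric inequality for $\Omega_k'\supset\Omega_k$ now gives $\Area(\Sigma_k')\to4\pi$. Hence the barycenter of $\Sigma_k'$ tends to the center of $E$, and $(i)$ and $(ii)$ follow on undoing the translation.

In $(iii)$, the density bounds and the convergence in $L^2$ follow from the three previous lemmata. Suppose that the mean oscillation of $N_k-x$ on some balls $B(x_k,t_k)$, with $x_k\in\Sigma_k$, stays away from $0$ along a subsequence. Then $t_k\to0$, by the convergence in $L^2$. Rescale these balls to $B(0,1)$ and apply Lemma \ref{limit}. The limit satisfies the lower density bound at all scales, so it is a plane. Thus the mean oscillation of $N_k$ on $B(x_k,t_k)$ tends to $0$. That of $x$ is at most $2t_k$, and we have a contradiction.
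\end{proof}

\subsection{A linear stability estimate}
Let $\Sigma$ be connected and normalized by
\begin{equation}\label{normal}
\Area(\Sigma)=4\pi,\qquad\int x\,d\sigma=0.
\end{equation}
We set $n=N-x$ and $\eta=\|n\|$. Note that $\int n\,d\sigma=0$, and that $\eta=0$ only if $\Sigma=S^2$. When $B(0,1/2)\subset\Omega\subset B(0,2)$, we also write
\[
\hat x=x/|x|,\qquad u=|x|-1,\qquad p=N-\hat x,\qquad\theta=\hat x\cdot N/|x|^2.
\]
On $\Sigma$ we then have
\begin{equation}\label{point}
|u|\le|n|,\qquad|p|\le2|n|,\qquad\hat x\cdot p=-|p|^2/2,\qquad\theta=1-2u+O(|n|^2).
\end{equation}
For smooth $Z$ on $S^2$, the field $Z(\hat x)x/|x|^3$ is divergence free off the origin. Hence, by approximation,
\begin{equation}\label{flux}
\int Z(\hat x)\,\theta\,d\sigma=\int_{S^2}Z\qquad\text{for all }Z\in\CC(S^2).
\end{equation}
With $Z=1$, this gives
\begin{equation}\label{mean}
\int u\,d\sigma=O(\eta^2).
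\end{equation}

\begin{propo}\label{linear}
There are universal constants $\epsilon_1\in(0,1)$ and $C$ with the following property. If $\Sigma$ is connected, satisfies \eqref{normal}, and $\|A\|\le\epsilon_1$, then $B(0,1/2)\subset\Omega\subset B(0,2)$, $\sigma(B(z,t))\le Ct^2$ for all $z$ and $t$, and
\[
\eta/C\le\|Y\|\le C\eta.
\]
\end{propo}

\begin{proof}
From $JJ^*=1-2iJA$ we see that $\|J\|=2\|W\|\le3$ if $\|A\|\le1$. The density bound then follows from Lemma \ref{upper}. The inclusions follow from Lemma \ref{converge}, arguing by contradiction. The bound $\|Y\|\le C\eta$ follows from Lemma \ref{ident}$(ii)$, because
\begin{equation}\label{vn}
v=n+(1-|x|^{-3})\,x=n+O(|u|).
\end{equation}

If the lower bound fails, there is a sequence with $\|A\|\to0$, $\eta>0$ and $\|Y\|=o(\eta)$; we omit the index $k$. We may assume the conclusions of Lemma \ref{converge}. In particular $\eta\to0$, and \eqref{crw} and \eqref{fs} hold with uniform constants.

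Call a sequence of functions $f$ \emph{weakly null} if $\|f\|$ is bounded and $\int f\zeta\,d\sigma\to0$ for every $\zeta$ continuous on $\{1/2\le|x|\le2\}$. This property is preserved under multiplication by a fixed continuous function. It is also preserved under multiplication by the components of $N=x+n$, since $\int|n||f|\,d\sigma\to0$.

\emph{Step 1: $u/\eta$, $n/\eta$ and $v/\eta$ are weakly null.}
Fix a spherical harmonic $Z$ of degree $l$, and $\gamma\in\R$. By \eqref{point}, $|x|^\gamma=\theta+(\gamma+2)u+O(|n|^2)$. So \eqref{flux} gives
\begin{equation}\label{moments}
\int|x|^\gamma Z(\hat x)\,d\sigma=\int_{S^2}Z+(\gamma+2)\int uZ(\hat x)\,d\sigma+O(\eta^2).
\end{equation}
We claim that $\int uZ(\hat x)\,d\sigma=o(\eta)$. For $l=0$ this is \eqref{mean}. For $l=1$, take $\gamma=1$ and use \eqref{normal}. For $l\ge2$, take $\gamma=-l-1\ne-2$. By the expansion of $G$ in spherical harmonics, the left side of \eqref{moments} is then a fixed multiple of $\int_{S^2}Z(\omega)\,\omega\cdot\nabla U(\omega/4)\,d\omega$. This is $O(\|Y\|)=o(\eta)$, by the Cauchy formula for $\ts\cdot\nabla U$ in $\Omega$. The claim is proved. Since spherical harmonics span a dense subspace of $\CC(S^2)$ and $\max_\Sigma|u|\to0$, the sequence $u/\eta$ is weakly null.

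For smooth $\zeta$, Stokes' theorem gives $\int N\times\nabla(u\zeta)\,d\sigma=0$. As $N\times\nabla u=n\times\hat x$, this reads
\[
\int\zeta\,n\times\hat x\,d\sigma=-\int u\,N\times\nabla\zeta\,d\sigma=o(\eta).
\]
Moreover, $\hat x\cdot n=-u-|p|^2/2$. Hence $n/\eta$ is weakly null, and so is $v/\eta$, by the first equality in \eqref{vn}.

\emph{Step 2: if $f$ is weakly null, then $\|Kf\|\to0$ and $\|[R,N_j]f\|\to0$ for each component $N_j$ of $N$.}
We have $[R,N_j]=[R,x_j]+[R,n_j]$. The norm of the last operator tends to $0$, by \eqref{crw} and Lemma \ref{converge}$(iii)$. The kernels of $K$ and $[R,x_j]$ are fixed functions of $x-y$, continuous off the origin and $O(1/|x-y|)$. Split them with a continuous cutoff at distance $d$. The near part has norm $O(d)$ by Schur's test. The far part, applied to $f$, tends to $0$ pointwise on $\overline{B(0,2)}$, and hence uniformly by equicontinuity. Now let $d\to0$.

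\emph{Step 3: $\|u\|=o(\eta)$.}
Write $f\approx g$ if $\|f-g\|\to0$, and let $f=u/\eta$. Since $f$ is real,
\[
|A(fe)|^2=|N\cdot Rf+R\cdot(Nf)|^2+|N\times Rf+R\times(Nf)|^2.
\]
Thus $N\cdot Rf+R\cdot(Nf)\approx0$, and Step 2 gives $N\cdot Rf\approx0$.

Next, Stokes' theorem on $\Sigma\setminus B(x,d)$ yields $R\times(Nu)=K(N\times\nabla u)$ as $d\to0$. Indeed, the boundary term is $(4\pi d)^{-1}\oint u\,dy$ along a closed curve of length $O(d)$, and so it is $O(d)$. By Steps 1 and 2,
\[
-N\times Rf\approx R\times(Nf)=K(n\times\hat x/\eta)\approx0.
\]
Hence $Rf\approx0$. Since $(\nu W)^2=-1/4$, we obtain $\|f\|\le4\|W\|\|Rf\|\to0$.

\emph{Step 4: conclusion.}
By \eqref{point}, $N\cdot n=-u+O(|n|^2)$. By \eqref{fs}, $\||n|^2\|=o(\eta)$. Together with Step 3 and \eqref{vn}, this shows that
\[
\|N\cdot v\|=o(\eta)\qquad\text{and}\qquad\|v\|/\eta\to1.
\]
Let $F=\ts\cdot v/\eta$. We have the four relations
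\[
JF\approx-F,\qquad\nu F\approx-F\nu,\qquad J(\nu F)\approx-\nu JF,\qquad J(F\nu)\approx(JF)\nu.
\]
The first comes from Lemma \ref{ident}$(ii)$, and the second from $\nu F+F\nu=2N\cdot v/\eta$. The third holds because $J\nu+\nu J=2i\nu A$ as operators. The fourth is Step 2 applied to the entries of $\nu F$.

The third and the first relations give $J(\nu F)\approx\nu F$. On the other hand,
\[
J(\nu F)\approx-J(F\nu)\approx-(JF)\nu\approx F\nu\approx-\nu F.
\]
Therefore $F\approx0$, which contradicts $\|v\|/\eta\to1$.
\end{proof}

\section{The ball: isoperimetric inequalities}\label{s ball}

By Proposition \ref{reduction}, comparing the values of $\lambda_\Omega(a)$ amounts to comparing those of $s_\Omega(a)$, and it is enough to do so for $0\le a\le m$. We assume this in the lemmata and proofs below.

\begin{lema}\label{ball}
If $mr\le1/20$, then
\[
s_{B_r}(a)=\frac{\EE(B_r)}{4\pi r^2}\le(m+a)r\qquad\text{and}\qquad0<\frac{d}{dr}\,s_{B_r}(a)\le m+a+4m^2r.
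\]
\end{lema}

\begin{proof}
Let $d_l(z)\ge0$ be the eigenvalue of $K_z$ on the harmonics of degree $l$ of $S^2$. Then $d_l(0)=1/(2l+1)$ and $d_0\le1$. Also $|d_l'|\le1$, because $|\partial_zG_z|\le1/(4\pi)$.

On $\partial B_r$ we have $A_\kappa=0$, and $\nu$ exchanges spinor harmonics of consecutive degrees (see \cite[Section 4.1]{AMV2}). So the eigenvalues of $P^a+A_\kappa$ are
\[
\mu_{l,l'}=r\big((m+a)d_l(\kappa r)-(m-a)d_{l'}(\kappa r)\big),\qquad|l-l'|=1.
\]
As $\mu_{l,l'}+\mu_{l',l}\ge0$, the norm is the largest of them. For $l\ge1$,
\[
\frac{\mu_{0,1}-\mu_{l,l'}}r\ge\frac23(m+a)-\frac13(m-a)-4m\kappa r>0.
\]
Hence $s_{B_r}(a)=\mu_{0,1}$, which is the eigenvalue of the constants. Its derivative in $r$ differs from $m+a-(m-a)/3$ by at most $4m\kappa r$.
\end{proof}

\begin{lema}\label{second}
Let $\Omega$ be as in Proposition \ref{linear} and $m\le1/20$. Then, with $C$ universal,
\begin{itemize}
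\item[$(i)$] $\|(A_\kappa-A)e\|\le Cm^2\eta$,
\item[$(ii)$] $\EE(\Omega)\ge4\pi s_{B_1}(a)-Cm\eta^2$.
\end{itemize}
\end{lema}

\begin{proof}
Since $0\le1-(1+t)e^{-t}\le t^2/2$, the kernel of $W_\kappa-W$ has the form
\begin{equation}\label{diff}
i\,\omega(x-y)\,\ts\cdot(x-y),\qquad\text{with }|\omega(x-y)|\le\frac{\kappa^2}{8\pi|x-y|}.
\end{equation}
Writing $N=x+n$ and using \eqref{sph} and \eqref{point}, we see that the kernel of $A_\kappa-A$ is bounded by $C\kappa^2(|n(x)|+|n(y)|)/|x-y|$. Now $(i)$ follows from the density bound and Schur's test.

For $(ii)$, split $G_\kappa(x)=G(x)+\ell(|x|)$ in \eqref{energy}, where $\ell(t)=-\frac1{4\pi}\int_0^\kappa e^{-zt}dz$. By \eqref{point} and \eqref{mean},
\[
3\Vol(\Omega)=\int x\cdot N\,d\sigma=4\pi+O(\eta^2).
\]
By Lemma \ref{ident}$(iii)$, $(iv)$ and $\|Y\|\le C\eta$, the contribution of $G$ to $\EE(\Omega)$ is therefore
\[
4\pi(m+a)-\frac{4\pi}3(m-a)+O(m\eta^2).
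\]
The main term is the contribution of $G$ to $\EE(B_1)$.

The function $\ell$ is nondecreasing, and $|\ell|,|\ell'|,|\ell''|\le1$ on $[0,\infty)$. Put $\tau=|\hat x-\hat y|$ and $q_0=m+a-(m-a)\hat x\cdot\hat y$. We have $|x-y|^2=(|x|-|y|)^2+|x||y|\tau^2$ and $q\ge0$. Taylor's formula and \eqref{point} then give
\begin{align*}
\ell(|x-y|)\,q&\ge\ell\big(\sqrt{|x||y|}\,\tau\big)\,q\\
&=\theta(x)\theta(y)\Big\{\ell(\tau)q_0+\big(2\ell(\tau)+\tfrac12\tau\ell'(\tau)\big)q_0\,\big(u(x)+u(y)\big)\\
&\qquad\qquad\qquad-(m-a)\ell(\tau)\big(p(x)\cdot\hat y+p(y)\cdot\hat x\big)\Big\}\\
&\quad+O\big(m|n(x)|^2+m|n(y)|^2\big).
\end{align*}
By \eqref{flux}, the first term in braces integrates exactly to the contribution of $\ell$ to $\EE(B_1)$. In the terms containing $u(x)$ or $p(x)$, integrate first in $y$. By \eqref{flux} and rotation invariance, they become
\[
c_1\int\theta u\,d\sigma+c_2\int\theta\,p\cdot\hat x\,d\sigma,\qquad\text{with }c_1,c_2=O(m).
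\]
This is $O(m\eta^2)$ by \eqref{point} and \eqref{mean}. The terms containing $u(y)$ or $p(y)$ are symmetric. Hence $\EE(\Omega)\ge\EE(B_1)-Cm\eta^2$, and we conclude by Lemma \ref{ball}.
\end{proof}

\begin{teo}\label{stable}
There are universal constants $\epsilon_2,c>0$ with the following property. Let $\Sigma$ be connected, with area $4\pi r^2$ and barycenter $x_\Sigma$, and define $\delta\ge0$ by
\[
\delta^2=\min\bigg\{1,\ \frac1{4\pi r^2}\int\Big|N-\frac{x-x_\Sigma}r\Big|^2d\sigma\bigg\}.
\]
If $mr\le\epsilon_2$, then
\[
\lambda_\Omega(a)-\lambda_{B_r}(a)\ge\frac{c\,\delta^2}{mr+\delta}\qquad\text{for all }a\in[-m,m].
\]
\end{teo}

\begin{proof}
We may assume \eqref{normal}, so that $r=1$. Write $s=s_\Omega(a)$ and $s_0=s_{B_1}(a)\le2m$. By Proposition \ref{reduction}$(iii)$, it is enough to prove the lower bound for $s-s_0$. If $s\ge\epsilon_1/2$, then $s-s_0\ge\epsilon_1/4$ for small $m$, and we are done.

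Let $s<\epsilon_1/2$. By \eqref{diff}, $\|A\|\le\|A_\kappa\|+\kappa^2\le s+m^2\le\epsilon_1$. So Proposition \ref{linear} applies. With Lemmata \ref{ident}$(i)$ and \ref{second}$(i)$, it gives $\|A_\kappa e\|\ge c\eta$ for small $m$.

The operators $L_\pm=s-P^a\pm A_\kappa$ satisfy $0\le L_\pm\le2s$. Hence $\|L_\pm e\|^2\le2s\langle L_\pm e,e\rangle$. Adding these two inequalities, and using the parallelogram law and Lemma \ref{second}$(ii)$, we get
\[
c^2\eta^2\le\|A_\kappa e\|^2\le2s\langle(s-P^a)e,e\rangle\le8\pi s(s-s_0)+Cm\eta^2.
\]
For small $m$ the last term can be absorbed, and so, with a new $c$,
\begin{equation}\label{key}
s(s-s_0)\ge c\eta^2.
\end{equation}
Thus $d=s-s_0$ is nonnegative and $d(d+2m)\ge c\eta^2$. Either $d\ge\eta$ or $d\ge c\eta^2/(\eta+2m)$. Since $\eta\ge\delta$, the theorem follows.
\end{proof}

For the main theorem it remains to handle cavities, and domains of given volume whose area is large.

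\begin{teo}\label{main}
There is a universal constant $\epsilon_0>0$ with the following property. Let $\Omega\subset\R^3$ be a bounded connected open set with $\CC^2$ boundary. Let $B_r$ be a ball with the same volume, or with the same boundary area, as $\Omega$. If $mr\le\epsilon_0$ and $\Omega$ is not a ball, then
\[
\lambda_\Omega(a)>\lambda_{B_r}(a)\qquad\text{for all }a\in[-m,m].
\]
In particular, for each $a\in(-m,m)$, the ball uniquely minimizes the largest $|\lambda|$, and uniquely maximizes the smallest $|\lambda|$, for which $a$ is an eigenvalue of $H+V_\lambda$.
\end{teo}

\begin{proof}
Suppose not. After scaling, there are $m_k\to0$, $a_k\in[0,m_k]$ and domains $\Omega_k$, none of them a ball, with $s_{\Omega_k}(a_k)\le s_{B_1}(a_k)\le2m_k$. Under either normalization, the isoperimetric inequality gives $\Vol(\Omega_k)\le4\pi/3$ and $\Area(\Sigma_k)\ge4\pi$. The sequence is almost round, by Proposition \ref{reduction} and $\|W_\kappa\|\le\|C^a_\sigma\|$. So, after translations, Lemma \ref{converge} applies. We omit the index $k$.

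By Lemma \ref{ball}, $s:=s_\Omega(a)$ does not exceed the corresponding value for the ball with the same boundary area as $\Omega$. Rescale by a factor tending to $1$, so that $\Sigma'$ satisfies \eqref{normal}. Let $\Sigma''=\Sigma\setminus\Sigma'$ and $w=\Area(\Sigma'')$, so that $w\to0$. The ball just mentioned now has radius $(1+w/4\pi)^{1/2}\le1+w/(8\pi)$. With $s_0=s_{B_1}(a)$, Lemma \ref{ball} gives
\begin{equation}\label{above}
s-s_0\le(1+o(1))\,\frac{(m+a)w}{8\pi}.
\end{equation}

By \eqref{fill}, $s_{\Omega'}(a)\le s\to0$. Hence Lemma \ref{second} and \eqref{key} apply to $\Omega'$. Let $\eta$ refer to $\Omega'$. Then $c\eta^2\le s_{\Omega'}(a)-s_0\le s-s_0$, so $\eta^2\le Cmw$. If $w=0$, then $\eta=0$ and $\Omega$ is a ball. Therefore $w>0$.

We now estimate $\EE(\Omega)$ from below. Since $q\ge0$,
\[
\EE(\Omega)\ge\EE(\Omega')+2\int_{\Sigma''}\int_{\Sigma'}G_\kappa(x-y)\,q(x,y)\,d\sigma(y)\,d\sigma(x).
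\]
The first term is at least $4\pi s_0-Cm^2w$. In the second, replacing $G_\kappa$ by $G$ costs $O(m^2w)$. By Lemma \ref{ident}$(iv)$ for $\Omega'$, and the divergence theorem in $\Omega$ and in $\Omega'$,
\[
\int_{\Sigma''}\int_{\Sigma'}G(x-y)\,N(x)\cdot N(y)\,d\sigma(y)\,d\sigma(x)=\Vol(\Omega)-\Vol(\Omega')\le0.
\]
By Lemmata \ref{upper} and \ref{converge}, the potentials $\int_{\Sigma'}G(x-y)\,d\sigma(y)$ converge uniformly to $\min\{1,1/|x|\}$. So they are at least $1-o(1)$ on $\Sigma''\subset\Omega'$. Altogether,
\[
(4\pi+w)\,s\ge\EE(\Omega)\ge4\pi s_0+(2-o(1))(m+a)w.
\]
Since $s_0\le m+a$, this gives $s-s_0\ge(1-o(1))(m+a)w/(4\pi)$, which contradicts \eqref{above}.
\end{proof}

\begin{remark}
The connectedness of $\Omega$ cannot be dropped; compare \cite[Section 5]{AMV3}. For two balls of radius $t$ whose distance tends to infinity, $\|2mK+A\|\to2mt$. The ball with the same total volume or area has $r>t$, and for it this norm is $2mr$.
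\end{remark}

\subsection{Further comments}
\subsubsection{The range of masses}
At the ends of the gap, which by Theorem \ref{t cap} govern the existence of any eigenvalue in $(-m,m)$, there is a single transition.

\begin{coro}\label{masses}
For each of the two normalizations, by volume or by area, there is $m_*\in(0,\infty)$ such that $B_r$ minimizes $\lambda_\Omega(m)$ if and only if $mr\le m_*$. If $mr<m_*$, balls are the only minimizers.
\end{coro}

\begin{proof}
Let $r=1$ and $f_\Omega(t)=\|2K+tA\|$, so that $s_\Omega(m)=mf_\Omega(1/m)$ and $f_{B_1}\equiv2$. The function $f_\Omega$ is convex, and it is even by Proposition \ref{reduction}$(ii)$. If $\Omega$ is not a ball, Lemma \ref{rigid} gives $f_\Omega(t)>f_\Omega(0)$ for $t>0$. So $f_\Omega$ is strictly increasing on $[0,\infty)$.

Let $m_*$ be the supremum of the masses such that $f_\Omega(1/m)\ge2$ for all normalized $\Omega$. Theorem \ref{main} gives $m_*\ge\epsilon_0$. By continuity and strict monotonicity, it only remains to check that $m_*<\infty$.

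Following \cite{EF}, we use an elongated surface. The ellipsoid with semiaxes $1,1,L$, where $L\ge2$, satisfies $\sigma(B(x,t))\le C\min\{t^2,t\}$. By Schur's test, $\|K\|\le C\log L$. The ball with the same volume or area has radius at least $L^{1/3}$. For large $L$, rescaling gives a normalized $\Omega$ with $f_\Omega(0)<2$. Hence $f_\Omega(1/m)<2$ for large $m$.
\end{proof}

\subsubsection{An open question}
Our arguments give no numerical lower bound for $m_*$, and they do not identify the shapes that first overtake the ball.

\begin{ques}
What is the value of $m_*$, and is there a minimizer other than the ball when $mr=m_*$?
\end{ques}

\end{document}
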